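\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\BS}{BS$(1,2)$}
\newcommand{\NF}{\mathcal{NF}}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[A 1-counter geodesic language: a short proof]{A short proof that BS$(1,2)$ has a context-free and 1-counter geodesic language}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Elder's theorem that the Baumslag-Solitar group \BS\ has a language of unique geodesic normal forms which is 1-counter, and hence context-free. The language is specified by a single word shape, six forbidden subwords and the sign of the $t$-exponent.
\end{abstract}

\maketitle

\section{Introduction}

Elder \cite{Elder} constructed an explicit language over the standard generators of \BS\ that consists of geodesics, contains exactly one word for each group element, and is accepted by a blind 1-counter automaton. In particular it is context-free. The purpose of this article is to give a short proof of his theorem. We describe the language by six forbidden subwords. Among the geodesics of a certain shape for a given element, the lexicographically first avoids these subwords. An induction on binary digits shows that it is the only word of that shape to do so. The counter is needed only to check the sign of the $t$-exponent.

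Geodesic normal forms for the groups BS$(1,p)$ were used by Brazil \cite{Brazil} and by Collins, Edjvet and Gill \cite{CEG} to prove rationality of growth, and Groves \cite{Groves} showed that they cannot form a regular language. Elder's proof starts from Miller's classification of geodesics and sorts them into ten types. It then lists the short normal forms by exhaustive search, proves uniqueness type by type with the help of Britton's Lemma, and builds four automata. Diekert and Laun \cite{DL} later showed that the length-lexicographic normal forms of the subgroup $\langle a\rangle$ form a one-counter language; see also \cite{FKS,SS}. Taback and Walker \cite{TW1,TW2} find geodesics for all elements by minimising over a lattice of digit vectors. They start from the classification of Elder and Hermiller \cite{EH}, and give automata for one of four shapes of geodesic.

The proof below needs no classification of geodesics, no search, and no appeal to Britton's Lemma. It quotes none of the results above, but it borrows several ideas. The normal forms and the six relations behind them are Elder's, and similar digit conditions appear in \cite{CEG}. The letter count in Lemma \ref{lem:onerun} is the one used for lamplighter groups by Cleary and Taback \cite{CT}. Ties between geodesics are broken lexicographically in \cite{DL,TW1}. Reading off a digit modulo $4$ is the usual uniqueness argument for Reitwiesner's non-adjacent binary expansions \cite{Reit}, and is also used in \cite{Elder}. Intersecting a regular language with a condition on the $t$-exponent is done for horocyclic subgroups in \cite{DL,SS}. What is new is the arrangement of these ideas into one argument covering the whole group.

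Throughout, $G=\langle a,t \mid tat^{-1}=a^2\rangle$ is the group \BS. We abbreviate $A=a^{-1}$ and $T=t^{-1}$, and take words over $\mathcal G=\{a,A,t,T\}$. We write $u=_Gv$ when two words represent the same element, so that $aT=_GTa^2$. The \emph{$t$-exponent} $\tau(w)$ is the number of $t$ letters in $w$ minus the number of $T$ letters. It depends only on the element represented, because the relator has $t$-exponent zero. The element $a$ has infinite order, because $G$ acts on $\mathbb Q$ by $a(x)=x+1$ and $t(x)=2x$.

\begin{defn}[$\Z$-automaton; 1-counter]
A \emph{$\Z$-automaton} is a finite directed graph with a start vertex, a set of accept vertices, and edge labels in $(\mathcal G\cup\{\epsilon\})\times\Z$, where $\epsilon$ is the empty word. It \emph{accepts} $w$ if along some path from the start vertex to an accept vertex the first components spell $w$ and the second components sum to $0$. The set of words accepted by a $\Z$-automaton is a \emph{1-counter} language.
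\end{defn}

This is the definition used in \cite{Elder}: the machine cannot inspect its counter while it reads.

Section \ref{sect:counter} contains the one fact about automata that we need. In Section \ref{sect:nf} we define the normal forms and prove existence and uniqueness for elements of non-positive $t$-exponent. In Section \ref{sect:main} we deduce the theorem and compare our description of the language with Elder's.

\section{1-counter languages}\label{sect:counter}

\begin{lem}[Testing the sign]\label{lem:sign}
If $R_1,R_2\subseteq\mathcal G^*$ are regular, then
\[
L=\{w\in R_1 \mid \tau(w)\leq 0\}\cup\{w\in R_2 \mid \tau(w)>0\}
\]
is 1-counter and context-free.
\end{lem}

\noindent\textit{Proof.}
Take disjoint finite state automata for $R_1$ and $R_2$, and replace each edge label $x$ by $(x,\tau(x))$. Join a new start vertex to the two old ones by edges labelled $(\epsilon,0)$. Add vertices $f_1$ and $f_2$, which will be the only accept vertices. Join the old accept vertices for $R_1$ to $f_1$ by edges labelled $(\epsilon,0)$, and those for $R_2$ to $f_2$ by edges labelled $(\epsilon,-1)$. Put a loop labelled $(\epsilon,1)$ at $f_1$ and a loop labelled $(\epsilon,-1)$ at $f_2$.

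The paths from the start to $f_1$ spell the words $w\in R_1$, and their possible sums are $\tau(w)+j$ with $j\geq0$. The paths to $f_2$ spell the words $w\in R_2$, and their possible sums are $\tau(w)-j$ with $j\geq1$. So the accepted language is $L$.

A pushdown automaton can simulate this machine. It keeps the current vertex and the sign of the running sum in its state, and keeps the absolute value of the sum as the height of the stack above a bottom marker. It accepts at $f_1$ or $f_2$ when the marker is on top. Hence $L$ is context-free. $\Box$

\section{The normal form language}\label{sect:nf}

\begin{defn}[One run; Normal form]\label{defn:nf}
A word is a \emph{one-run} word if it lies in $t^*\{a,A,T\}^*t^*$. Let $R$ be the set of freely reduced one-run words that have none of
\[
Ta^2,\qquad aTA,\qquad taT,\qquad ta^2T^2A,\qquad TaTa,\qquad a^4
\]
as a subword, nor any of the words obtained from these by exchanging $a$ and $A$. Let $R^{-1}$ be the set of formal inverses of words in $R$. The \emph{normal form language} is
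\[
\NF=\{w\in R \mid \tau(w)\leq0\}\cup\{w\in R^{-1} \mid \tau(w)>0\}.
\]
\end{defn}

For example, $ta^3Ta$ and $t^2a^3T^2A$ are the normal forms of $a^7$ and $a^{11}$. Note that every prefix of a word in $R$ is in $R$. Exchanging $a$ and $A$ preserves $R$ and induces an automorphism of $G$.

\begin{lem}[One run]\label{lem:onerun}
Every element of non-positive $t$-exponent is represented by a one-run geodesic.
\end{lem}

\noindent\textit{Proof.}
Let $w$ be a geodesic with $\tau(w)=n\leq0$. Regard $w$ as a walk on $\Z$ from $0$ to $n$, in which $t$ steps up one level, $T$ steps down, and $a^{\pm1}$ stays put. Let $h\geq0$ and $b\leq n$ be the highest and lowest levels visited. Let $e_i$ be the exponent sum of the letters $a^{\pm1}$ read at level $i$, and put $a_i=t^iat^{-i}$.

In the free group, $w$ is a product with one factor $a_i^{\pm1}$ for each letter $a^{\pm1}$ read at level $i$, followed by $t^n$. The $a_i$ commute in $G$ because $a_{i+1}=_Ga_i^2$. Therefore $w=_Ga_h^{e_h}a_{h-1}^{e_{h-1}}\cdots a_b^{e_b}t^n=_Gw'$, where $w'$ is the one-run word
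\[
w'=t^h\,a^{e_h}\,Ta^{e_{h-1}}\cdots Ta^{e_b}\,t^{n-b}.
\]

The word $w'$ has no more $a^{\pm1}$ letters than $w$. It has $h-b$ letters $T$, and $w$ has at least this many: either the walk descends from $h$ to $b$, or it descends from $0$ to $b$ and later from $h$ to $n\leq0$. In both words the number of $t$ letters is the number of $T$ letters plus $n$. So $w'$ is no longer than $w$, and is geodesic. $\Box$

\begin{lem}[Existence]\label{lem:exist}
Every element of non-positive $t$-exponent is represented by a geodesic in $R$.
\end{lem}

\noindent\textit{Proof.}
Order the letters by $t<a<A<T$. By Lemma \ref{lem:onerun} the element has one-run geodesics; let $w$ be the lexicographically first of them. Being geodesic, $w$ is freely reduced. The relation $aT=_GTa^2$ gives
\begin{gather*}
Ta^2=_GaT,\qquad aTA=_GTa,\qquad taT=_Ga^2,\qquad ta^2T^2A=_Ga^3Ta,\\
TaTa=_GaT^2A,\qquad a^4=_Gta^2T.
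\end{gather*}
In the first row each right side is shorter than its left side, so no left side occurs in $w$.

In the second row each right side has the same length as its left side and is lexicographically earlier. Replacing $TaTa$ by $aT^2A$ in $w$ would give another one-run word. If $w$ contained $a^4$, then the first occurrence would directly follow the initial (possibly empty) power of $t$, since $w$ contains neither $Aa$ nor $Ta^2$. Replacing that occurrence by $ta^2T$ would again give a one-run word. Either replacement contradicts the choice of $w$.

The same argument applies with $a$ and $A$ exchanged, so $w\in R$. $\Box$

\medskip
We turn to uniqueness, leaving aside the final power of $t$ for the moment. Consider a word in $R$, of any $t$-exponent, which has the form
\begin{equation}\label{eq:run}
v=t^k\,a^{d_l}\,Ta^{d_{l-1}}\cdots Ta^{d_0},\qquad k,l\geq0.
\end{equation}
Moving each $T$ to the left by means of $aT=_GTa^2$ gives
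\begin{equation}\label{eq:value}
v=_Gt^{k-l}a^{N},\qquad\text{where } N=\sum_{i=0}^l2^id_i.
\end{equation}
Since $a$ has infinite order, the element represented by $v$ determines both $k-l$ and $N$. The subwords excluded from $R$, shown in brackets, impose the following conditions on the digits $d_i$.
\begin{itemize}
\item[(a)] $|d_l|\leq3$, and $|d_i|\leq1$ for $i<l$. \hfill [$a^4$, $Ta^2$]
\item[(b)] $d_{i+1}d_i\geq0$ for $i<l$, and $d_{i+1}d_i=0$ for $i<l-1$. \hfill [$aTA$, $TaTa$]
\item[(c)] If $k\geq1$ and $l\geq1$ then $|d_l|\geq2$. \hfill [$tT$, $taT$]
\item[(d)] If $k\geq1$ and $l\geq2$ then $(d_l,d_{l-1},d_{l-2})\neq\pm(2,0,-1)$. \hfill [$ta^2T^2A$]
\end{itemize}

\begin{lem}[$a$-exponents]\label{lem:size}
Let $v\in R$ have the form \eqref{eq:run} with $k\geq1$. Then $|N|\geq4$ if $l=1$, and $|N|\geq8$ if $l\geq2$.
\end{lem}

\noindent\textit{Proof.}
By (c) and symmetry we may assume $d_l\geq2$. Compute $N$ by starting from $x=d_l$ and applying $x\mapsto2x+d_i$ for $i=l-1,\ldots,0$. By (b) the first step gives $x\geq4$, with equality only if $(d_l,d_{l-1})=(2,0)$. The second step gives at least $8$: this follows from (d) if $x=4$, and from $d_{l-2}\geq-1$ if $x\geq5$. Later steps cannot decrease $x$, since $d_i\geq-1$. $\Box$

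\begin{lem}[Uniqueness of the run]\label{lem:run}
If $v,v'\in R$ have the form \eqref{eq:run} and $v=_Gv'$, then $v$ and $v'$ are identical.
\end{lem}

\noindent\textit{Proof.}
Use primes for the data of $v'$, so that $k-l=k'-l'$ and $N=N'$. We assume $l\leq l'$ and use induction on $l$.

First we note that if $l\leq1$ then $l'=l$. Indeed, by (a) we have $|N|\leq3$ when $l=0$ and $|N|\leq7$ when $l=1$. If $l'>l$ then $k'\geq1$, and these bounds contradict Lemma \ref{lem:size} for $v'$. In particular, if $l=0$ then both words are $t^ka^N$.

Now let $l\geq1$. The digits $d_0,d_0'$ lie in $\{0,\pm1\}$ and have the parity of $N$. If $N$ is even they are both $0$, so suppose they are both nonzero. If $l=l'=1$, then by (b) both have the sign of $N$. If $l\geq2$, then $d_1=d_1'=0$ by (b), so both are congruent to $N$ modulo $4$. In every case $d_0=d_0'$. Deleting the common suffix $Ta^{d_0}$ leaves two words in $R$ of the form \eqref{eq:run} that are equal in $G$, and these are identical by induction. $\Box$

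\begin{lem}[Uniqueness]\label{lem:unique}
An element of non-positive $t$-exponent is represented by at most one word in $R$.
\end{lem}

\noindent\textit{Proof.}
Write two such words as $vt^m$ and $v't^{m'}$, where $v,v'\in R$ have the form \eqref{eq:run} and $m\geq m'\geq0$. Put $j=m-m'$. Then $v'=_Gvt^j$, so by \eqref{eq:value}
\[
a^Nt^j=_Gt^ja^{N'}=_Ga^{2^jN'}t^j,
\]
and hence $N=2^jN'$.

Suppose $j\geq1$. Then $N$ is even and $m\geq1$. Since $k-l+m\leq0$ we have $l\geq1$, and since $vt^m$ is freely reduced we have $d_0\neq0$. By (a) this makes $N$ odd, a contradiction. Thus $m=m'$, and $v,v'$ are identical by Lemma \ref{lem:run}. $\Box$

\section{The main theorem}\label{sect:main}

\begin{thm}[Elder \cite{Elder}]
Every element of \BS\ is represented by exactly one word in $\NF$, and this word is geodesic. The language $\NF$ is 1-counter and context-free.
\end{thm}

\noindent\textit{Proof.}
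For an element $g$ with $\tau(g)\leq0$, the first assertion is given by Lemmas \ref{lem:exist} and \ref{lem:unique}. If $\tau(g)>0$, the words in $\NF$ for $g$ are precisely the inverses of the words in $R$ for $g^{-1}$. So again there is exactly one, and it is geodesic.

The language $R$ is regular, since it is obtained from $t^*\{a,A,T\}^*t^*$ by forbidding finitely many subwords. Reversing an automaton for $R$ and inverting its labels shows that $R^{-1}$ is regular too. Now apply Lemma \ref{lem:sign} with $R_1=R$ and $R_2=R^{-1}$. $\Box$

\medskip
We finish by matching $\NF$ with the language in \cite[Section 4]{Elder}. The words of $R$ with non-positive $t$-exponent are exactly the words $vt^m$, with $v$ as in \eqref{eq:run}, such that $k+m\leq l$, conditions (a)--(d) hold, and $d_0\neq0$ if $m>0$. When $k>0$ the conditions allow the leading digits
\[
200,\ 201,\ 210,\ 300,\ 301,\ 30(-1),\ 310
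\]
and their negatives. When $k=0$ they also allow
\[
000,\ 001,\ 010,\ 100,\ 101,\ 10(-1),\ 110,\ 20(-1)
\]
and their negatives. These are Elder's prefixes for the types $X,XN,XNP$ and $N,NP_{\leq}$, and his words of positive $t$-exponent are obtained by inversion.

So the two languages agree, apart from small slips in the arXiv version of \cite{Elder}. There the range ``$k>0,m\geq0$'' for the types $PX,NPX$ should be ``$k\geq0,m>0$''. Also, the tables for runs with $l\leq2$ need some corrections; for instance they include $Ta^2$, which is not geodesic. The tables concern only finitely many words, so Lemma \ref{lem:sign} applies equally to the language with the tables as printed.

\end{document}
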